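# A Tight Min-Max Theorem for Navigating Through Connected Obstacles in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many obstacles must a path between two points of the plane touch, if each obstacle is connected? Kumar, Lokshtanov, Saurabh and Suri (SODA 2021) proved that this number is within an unspecified constant factor of the largest fractional packing of barriers between the two points. They left the correct constant open. We show that it is exactly 3. The upper bound holds for weighted obstacles and in directed planar graphs. It comes with a combinatorial 3-approximation algorithm that solves at most one minimum-cost circulation problem per obstacle, plus one. The lower bound is a family of curves in which every three separate the two points and no two do. We also show that the corresponding constant for Steiner trees is at least 4.

## 1 Introduction

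An instance of MIN-COLOR PATH consists of a directed graph $G=(V,A)$, distinct vertices $s$ and $t$, a coloring $\sigma:V\to 2^{[m]}$, and a non-negative integer weight $w_c$ for each color $c$. For a path $P$, let $\sigma(P)$ be the set of colors on its vertices, and let $w(P)=\sum_{c\in\sigma(P)}w_c$. A color is thus paid for once, however often it is visited. The task is to find a directed $s$-$t$ path of least weight. We assume that a directed $s$-$t$ path exists, and write $\mathrm{OPT}$ for the least weight. Undirected graphs are a special case, since an edge can be replaced by two opposite arcs.

The instance is *color-connected* if, for every $c$, the set $V(c)$ of vertices carrying $c$ induces a weakly connected subgraph. Undirected color-connected planar instances describe arrangements of connected obstacles in the plane [KLSS21]. Directed instances also allow one-way passages.

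In sensor networks the problem is called BARRIER RESILIENCE. Kumar, Lai and Arora [KLA07] solved it by a maximum flow when the sensors guard an open strip. When the sensors may surround $s$, constant factor approximations for unit disks were given by Bereg and Kirkpatrick [BK09] and by Chan and Kirkpatrick [CK14]. In motion planning the problem is called MINIMUM CONSTRAINT REMOVAL [H14], and the obstacles have arbitrary shapes. It is then as hard to approximate as VERTEX COVER [EK20]. This excludes every ratio below 2 under the Unique Games Conjecture [KR08], and under $\mathsf{P}\ne\mathsf{NP}$ according to a recent preprint [O26].

Kumar, Lokshtanov, Saurabh and Suri [KLSS21] obtained the first constant factor approximation for arbitrary connected obstacles, by way of a min-max relation. A *color separator*, or barrier, is a set of colors that meets $\sigma(P)$ for every directed $s$-$t$ path $P$. A *fractional packing* gives each color separator $S$ a value $y_S\ge0$ so that $\sum_{S\ni c}y_S\le w_c$ for every color $c$. Let $\tau$ be the largest total value of a fractional packing. They proved that $\mathrm{OPT}=O(\tau)$ for undirected color-connected planar instances with unit weights. A shorter proof, with Xue, appears in [KLSSX22].

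Both proofs use Lee's decomposition of region intersection graphs [L17], which is a statement about undirected graphs, and neither gives an explicit constant. The correct constant was left open in [KLSS21]. Our main result determines it.

**Theorem 1.1.** *Every weighted, color-connected instance on a planar digraph satisfies $\tau\le \mathrm{OPT}\le 3\tau$.*

**Theorem 1.2.** *For every $n\ge3$ there is an undirected color-connected planar instance with $n$ colors of unit weight in which $\mathrm{OPT}=n-2$ and $\tau=n/3$.*

So the linear program of [KLSS21] has integrality gap exactly 3. The upper bound is algorithmic.

**Theorem 1.3.** *Weighted MIN-COLOR PATH on color-connected planar digraphs has a deterministic polynomial time 3-approximation algorithm. It solves at most $m+1$ minimum-cost circulation problems.*

This applies to all connected obstacles whose arrangement can be built in polynomial time. For planar digraphs we know of no earlier constant factor approximation.

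Kumar et al. [KLSS21] also proved a constant gap when many terminals must be connected. There the constant is strictly larger.

**Theorem 1.4.** *For MIN-COLOR STEINER TREE on undirected color-connected planar graphs, the supremum of $\mathrm{OPT}/\tau$ is at least 4.*

These results settle the constant in the min-max relation for paths. They do not settle the best ratio achievable in polynomial time, the constant for Steiner trees, or the long-standing question of whether BARRIER RESILIENCE for unit disks can be solved exactly in polynomial time.

**Our Methods.** A color separator arises from a closed walk in the dual graph that winds once around $s$. We drop the word "once". Packing closed walks so as to maximize their total winding number is a circulation problem. If its optimum is $\theta$, then an integral dual solution gives an $s$-$t$ path of weight at most $\theta$.

A closed walk of winding number $k$ can be cut into $k$ closed walks of winding number one. Each cut duplicates at most two colors. We therefore obtain separators of total value $\theta$ that exceed the color weights by at most $2\theta$ in total. This excess may be concentrated on a few colors, so scaling down does not give a good packing. A local-ratio recursion absorbs it instead, and the final constant is $1+2$.

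Several ingredients are classical. These are the description of planar flows by face potentials [H81, MN95], the fact that a curve winding $k$ times around an annulus splits into $k$ curves winding once, and the local-ratio technique [BE85]. Our circulation network is an integer-labeled, capacitated relative of the parity-labeled graphs used to find a single cheapest separator [KLSS21, KLSSX22, SN25].

**Organization.** Section 2 fixes notation and states the key lemma. Section 3 relates separators to winding numbers. Section 4 derives Theorems 1.1 and 1.3 from the key lemma, which is proved in Section 5. Section 6 contains the lower bounds and can be read on its own. Section 7 lists open problems.

## 2 Definitions and Roadmap

From now on, "path" means directed $s$-$t$ path and "separator" means color separator. We discard the weak components of $G$ that do not contain $s$, and any loops. In intermediate steps the weights may be rational. For any vector $u$ indexed by colors, we write $u(P)=\sum_{c\in\sigma(P)}u_c$.

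Let $y$ assign non-negative values to separators. Its *value* is $|y|=\sum_S y_S$, and its *load* on a color $c$ is $L_y(c)=\sum_{S\ni c}y_S$. Thus $y$ is a fractional packing when $L_y\le w$. In that case every path $P$ satisfies
$$|y|\le\sum_S y_S\,|S\cap\sigma(P)|=L_y(P)\le w(P).$$
This proves $\tau\le\mathrm{OPT}$.

A *fractional hitting set* is a vector $x\ge0$ with $\sum_{c\in S}x_c\ge1$ for every separator $S$. By linear programming duality, $\tau$ is the minimum of $\sum_c w_cx_c$ over all fractional hitting sets. This is the linear program rounded in [KLSS21].

Call a color *active* if its weight is positive. The key lemma gives an exact min-max relation at the price of a bounded total overload.

**Lemma 2.1.** *Suppose that no active color is a separator by itself. In polynomial time, using one minimum-cost circulation, we can find a path $P$ and an assignment $z\ge0$ to separators made of active colors such that*
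$$w(P)\le|z|\qquad\text{and}\qquad\sum_c\max\{0,\,L_z(c)-w_c\}\le 2|z|.$$

## 3 Color Separators and Winding Numbers

Fix a plane embedding of $G$, and let $G^*$ be its dual. Let $\ell(a)$ and $r(a)$ be the faces to the left and right of an arc $a$. A *walk* in $G^*$ is a sequence of steps, each crossing one arc. A *forward* step across $a$ goes from $\ell(a)$ to $r(a)$, and a *backward* step goes from $r(a)$ to $\ell(a)$. The direction is part of the step, even when $\ell(a)=r(a)$.

For $f:A\to\mathbb R$ and a walk $W$, let $f(W)$ be the sum of $f(a)$ over the forward steps of $W$ minus the sum over its backward steps. A *unit flow* is a function $f:A\to\mathbb R$ with net outflow $1$ at $s$, net outflow $-1$ at $t$, and net outflow $0$ elsewhere.

Fix a path and let $f_0$ be its indicator function. The *winding number* of a walk $W$ is the integer $\omega(W)=f_0(W)$. A closed walk is *simple* if it repeats no face, apart from ending where it starts.

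**Lemma 3.1.** *Let $W$ be a closed walk. Then $f(W)=\omega(W)$ for every unit flow $f$. If $W$ is simple, then $|\omega(W)|\le1$.*

*Proof.* Suppose first that $W$ is simple. If it crosses one arc and immediately crosses back, then $f(W)=0$. Otherwise $W$ traces a Jordan curve. Let $U$ be the set of vertices on its right. The forward steps cross exactly the arcs leaving $U$, and the backward steps cross exactly the arcs entering $U$. Hence $f(W)$ is the net outflow of $U$. This lies in $\{-1,0,1\}$ and depends only on which of $s,t$ belong to $U$.

The steps of any closed walk can be partitioned into simple closed walks, which gives the first claim in general. ∎

For a color $c$, let $A_c$ be the set of arcs with at least one end in $V(c)$. A path carries $c$ if and only if it uses an arc of $A_c$. Let $K_c$ be the subgraph of $G^*$ formed by the duals of these arcs.

**Observation 3.2.** *$K_c$ is connected.*

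*Proof.* The duals of the arcs incident to a vertex form a closed walk. The closed walks of two adjacent vertices share an edge, and $V(c)$ is weakly connected. ∎

**Lemma 3.3.** *Let $W$ be a closed walk with $\omega(W)\ge1$, and let $S$ be a set of colors. If every forward step of $W$ crosses an arc of $\bigcup_{c\in S}A_c$, then $S$ is a separator.*

*Proof.* Let $f$ be the indicator function of a path $P$. By Lemma 3.1, $f(W)\ge1$. So some forward step of $W$ crosses an arc of $P$, and $P$ carries a color of $S$. ∎

**Lemma 3.4.** *If $\{c\}$ is not a separator, then there is an integer function $h_c$ on the faces in $K_c$ such that every walk $Q$ in $K_c$ from $p$ to $q$ has $\omega(Q)=h_c(q)-h_c(p)$.*

*Proof.* A closed walk in $K_c$ has winding number zero, since otherwise Lemma 3.3 applies to it or to its reverse. Fix a face in $K_c$, and let $h_c(p)$ be the winding number of any walk in $K_c$ from that face to $p$. ∎

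We next cut closed walks into pieces of winding number one. A *subwalk* consists of consecutive steps.

**Lemma 3.5.** *Every closed walk of positive winding number has a closed subwalk of winding number exactly one.*

*Proof.* Let $X$ be a shortest closed subwalk with $\omega(X)\ge1$. Let $p_0,p_1,\dots,p_n=p_0$ be the faces it visits. The face $p_0$ does not occur among $p_1,\dots,p_{n-1}$. Otherwise $X$ would split into two shorter closed subwalks, one of positive winding number.

Traverse $X$. On reaching $p_i$ with $0<i<n$, skip ahead to the last index $j<n$ with $p_j=p_i$, and continue from there. The steps that are not skipped form a simple closed walk, whose winding number is at most one by Lemma 3.1. Each skipped part is a closed subwalk shorter than $X$, so its winding number is at most zero. Hence $\omega(X)\le1$. ∎

**Definition 3.6 (Colored walk).** A *colored walk* is a closed walk together with a family of step-disjoint subwalks, called *blocks*. Each block is labeled with a color $c$ and lies in $K_c$. Every forward step must belong to a block.

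By Lemma 3.3, the labels of a colored walk of positive winding number form a separator.

**Lemma 3.7.** *Let $W$ be a colored walk with $\omega(W)=k\ge1$ whose blocks have distinct labels. In time polynomial in the length of $W$, we can find separators $S_1,\dots,S_k$ made of these labels with the following property. If $n_c$ is the number of indices $i$ with $c\in S_i$, then*
$$\sum_c\max\{0,\,n_c-1\}\le2(k-1).$$

*Proof.* While the current walk has winding number at least two, choose a closed subwalk $X$ of winding number one, using Lemma 3.5. If an end of $X$ lies strictly inside a block, split the block there into two blocks with the same label. This creates at most two additional blocks. Now $X$ is a colored walk. Removing $X$ leaves a colored walk whose winding number is smaller by one.

After $k-1$ removals we have $k$ colored walks of winding number one. Let $S_1,\dots,S_k$ be their label sets. Each label began with one block, and at most $2(k-1)$ blocks were added. Since $n_c$ is at most the final number of blocks labeled $c$, the bound follows. ∎

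## 4 A 3-Approximation Algorithm

The algorithm packs a multiple of the assignment from Lemma 2.1, reduces the weights, and recurses. It then compares two paths: the one from the lemma and the one from the recursion.

A parameter $\eta>0$, the reciprocal of an integer, keeps the numbers short. All weights in the algorithm are multiples of $\eta$.

> **Algorithm 1: SOLVE$(w)$**
>
> **Output:** a path and a fractional packing for the weights $w$.
>
> 1. If some active color $c$ is a separator by itself, obtain $w'$ from $w$ by setting the weight of $c$ to zero. Let $(P',y')=\text{SOLVE}(w')$. Add $w_c$ to the value of $\{c\}$ in $y'$, and return $P'$ with this packing.
> 2. Otherwise, compute $P$ and $z$ by Lemma 2.1. Let $e_c=\max\{0,L_z(c)-w_c\}$. If $e=0$, return $(P,z)$.
> 3. Let $\lambda=\min\{w_c/(w_c+e_c):e_c>0\}$. Obtain $w'$ from $w-\lambda(w+e)$ by rounding every coordinate down to a multiple of $\eta$.
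> 4. Let $(P',y')=\text{SOLVE}(w')$. Return whichever of $P$ and $P'$ is lighter under $w$, with the packing $y'+\lambda z$.

**Lemma 4.1.** *If $w$ has $j$ active colors, then SOLVE$(w)$ makes at most $j$ recursive calls in total. It returns a path $R$ and a fractional packing $y$ with $w(R)\le3|y|+jm\eta$.*

*Proof.* We use induction on $j$. If the algorithm returns in Step 2, then $z$ is a fractional packing and $w(P)\le|z|$. This includes the case $j=0$, because only active colors receive load.

In Step 1 the number of active colors drops by one. Restoring the weight of $c$ raises both the weight of the path and the value of the packing by $w_c$. The claim follows in this case.

Suppose the algorithm reaches Step 3. Every color with $e_c>0$ is active, so $0<\lambda<1$. By the choice of $\lambda$, we have $w'\ge0$, and at least one active color gets weight zero. So the induction hypothesis applies to $w'$. The assignment $y=y'+\lambda z$ is a fractional packing, since
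$$L_y\le w'+\lambda(w+e)\le w.$$

By the definition of $w'$, every color satisfies $(1-\lambda)w_c\le w'_c+\lambda e_c+\eta$. We sum this over the colors of $P'$ and use $\sum_c e_c\le2|z|$:
$$(1-\lambda)\,w(P')\le w'(P')+2\lambda|z|+m\eta\le3|y'|+2\lambda|z|+jm\eta.$$
The lighter of two paths weighs at most any weighted average of the two. Since $w(P)\le|z|$, we conclude that
$$w(R)\le(1-\lambda)\,w(P')+\lambda\,w(P)\le3|y'|+3\lambda|z|+jm\eta=3|y|+jm\eta.\qquad∎$$

*Proof of Theorem 1.1.* We saw in Section 2 that $\tau\le\mathrm{OPT}$. Lemma 4.1 gives $\mathrm{OPT}\le3\tau+m^2\eta$ for arbitrarily small $\eta$. ∎

*Proof of Theorem 1.3.* Run Algorithm 1 with $\eta=1/(2m^2)$. The path returned has weight at most $3\,\mathrm{OPT}+\frac12$. Its weight and $\mathrm{OPT}$ are integers, so its weight is at most $3\,\mathrm{OPT}$.

There are at most $m+1$ calls. The test in Step 1 is one reachability computation per color. Every weight that occurs is a multiple of $\eta$ and is at most the largest input weight. So each application of Lemma 2.1 takes time polynomial in the original input. ∎

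We record two consequences. The first rounds a given fractional hitting set with one circulation. It loses a factor of 3 when $\delta=1/3$, and almost nothing when all the fractional values are small.

**Corollary 4.2.** *Let $x$ be a fractional hitting set, let $0\le\delta<1/2$, and let $B=\{c:x_c>\delta\}$. One minimum-cost circulation yields a path of weight at most*
$$\sum_{c\in B}w_c+\frac1{1-2\delta}\sum_{c\notin B}w_cx_c.$$

*Proof.* Set the weights of the colors in $B$ to zero. A color that is a separator by itself has $x_c\ge1$ and lies in $B$, so Lemma 2.1 applies. Its assignment $z$ satisfies
$$|z|\le\sum_S z_S\sum_{c\in S}x_c=\sum_{c\notin B}x_cL_z(c)\le\sum_{c\notin B}w_cx_c+2\delta|z|.$$
The path from the lemma pays at most $|z|$ for colors outside $B$. ∎

The second consequence is a max-flow min-cut theorem in which capacities are placed on colors.

**Corollary 4.3.** *Give each color a capacity $u_c\ge0$. If every separator has total capacity at least $\kappa>0$, then there is a probability distribution on paths that uses each color $c$ with probability at most $3u_c/\kappa$.*

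*Proof.* The vector $u/\kappa$ is a fractional hitting set. Theorem 1.1 extends to real weights by scaling and continuity. So for every $w\ge0$ some path has weight at most $3\sum_c w_cu_c/\kappa$. The minimax theorem now gives the distribution. ∎

## 5 Computing an Overloaded Packing

We now prove Lemma 2.1. In this section we ignore inactive colors. By assumption, Lemma 3.4 provides a function $h_c$ for every remaining color.

### 5.1 The Network $H$

The network has a node for every face of $G$, and two nodes $c^-$ and $c^+$ for every color $c$. Its arcs are as follows.

| Arc | Present for | Profit | Capacity |
|---|---|---|---|
| $r(a)\to\ell(a)$ | every $a\in A$ | $-f_0(a)$ | $\infty$ |
| $p\to c^-$ | every face $p$ in $K_c$ | $-h_c(p)$ | $\infty$ |
| $c^-\to c^+$ | every color $c$ | $0$ | $w_c$ |
| $c^+\to q$ | every face $q$ in $K_c$ | $h_c(q)$ | $\infty$ |

A directed cycle that avoids all arcs $c^-\to c^+$ uses only arcs of the first kind, so its profit is at most zero. Hence there is a circulation $g$ of maximum profit. Let $\theta$ be that profit.

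We use the duality theorem for minimum-cost circulations [AMO93]. Because the profits are integers, there are *integer* node potentials $\pi$ such that
$$\pi(v)-\pi(u)\ge\operatorname{profit}(u\to v)\quad\text{for every arc }u\to v\text{ of infinite capacity},\tag{1}$$
$$\theta=\sum_c w_c\max\{0,\,\pi(c^-)-\pi(c^+)\}.\tag{2}$$
Both $g$ and $\pi$ can be computed in polynomial time.

### 5.2 From Potentials to a Path

**Lemma 5.1.** *From $\pi$ we can compute a path $P$ with $w(P)\le\theta$.*

*Proof.* Define
$$f(a)=f_0(a)+\pi(\ell(a))-\pi(r(a)).$$
The potential terms telescope around every vertex of $G$, so $f$ is a unit flow. It is integral. It is also non-negative, by (1) applied to the arc $r(a)\to\ell(a)$. Therefore the arcs with $f(a)\ge1$ contain a directed $s$-$t$ path $P$.

Let $c$ be a color on $P$, and let $a\in A_c$ be an arc of $P$. Applying (1) to the arcs $p\to c^-$ and $c^+\to p$ gives
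$$\pi(c^+)\le\pi(p)-h_c(p)\le\pi(c^-)\qquad\text{for every face }p\text{ in }K_c.$$
By Lemma 3.4, $f_0(a)=h_c(r(a))-h_c(\ell(a))$. Hence
$$1\le f(a)=\big(\pi(\ell(a))-h_c(\ell(a))\big)-\big(\pi(r(a))-h_c(r(a))\big)\le\pi(c^-)-\pi(c^+).$$
So $c$ contributes at least $w_c$ to the sum in (2). All terms of that sum are non-negative, and thus $w(P)\le\theta$. ∎

### 5.3 From the Circulation to Separators

**Lemma 5.2.** *From $g$ we can compute an assignment $z$ with $|z|\ge\theta$ and $\sum_c\max\{0,L_z(c)-w_c\}\le2|z|$.*

*Proof.* Decompose $g$ into polynomially many simple directed cycles $C_j$ of $H$, with coefficients $g_j>0$. Let $k_j$ be the profit of $C_j$, which is an integer. Discard the cycles with $k_j\le0$. The remaining ones satisfy $\sum_jg_jk_j\ge\theta$.

We turn each remaining cycle $C_j$ into a colored walk $W_j$. An arc $r(a)\to\ell(a)$ becomes a backward step across $a$. A passage $p\to c^-\to c^+\to q$ becomes a block labeled $c$, namely a shortest walk in $K_c$ from $p$ to $q$. If $p=q$, the block is omitted.

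In both cases the profit equals the winding number of the replacement, so $\omega(W_j)=k_j$. Every forward step lies in a block. The labels are distinct because $C_j$ is simple. The length of $W_j$ is polynomial, and hence so is $k_j$.

Lemma 3.7 turns $W_j$ into $k_j$ separators. Starting from $z=0$, we add $g_j$ to the value of each of them, counting repetitions. Then $|z|=\sum_jg_jk_j\ge\theta$.

Let $n_{j,c}$ be the number of separators from $W_j$ that contain $c$. It is zero unless $C_j$ uses the arc $c^-\to c^+$. The cycles that use this arc have total coefficient at most $w_c$. Therefore
$$L_z(c)=\sum_jg_j\,n_{j,c}\le w_c+\sum_jg_j\max\{0,\,n_{j,c}-1\}.$$
Summing over the colors and applying Lemma 3.7,
$$\sum_c\max\{0,\,L_z(c)-w_c\}\le\sum_j2g_j(k_j-1)\le2|z|.\qquad∎$$

Lemmas 5.1 and 5.2 together prove Lemma 2.1.

## 6 Lower Bounds

We describe both examples by connected polygonal obstacles on a polyhedral sphere, with terminals that lie on no obstacle. The following standard translation turns them into graphs.

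Triangulate the sphere so that each obstacle is a subcomplex and each terminal is a vertex. Take the graph of the barycentric subdivision, and color each vertex by the obstacles containing it. This graph is planar and color-connected. The complement of any union of obstacles deformation retracts onto the part of the subdivision spanned by the vertices outside that union. So a set of obstacles separates two terminals on the sphere exactly when its colors separate them in the graph.

### 6.1 The Constant 3 Is Optimal

**Construction.** Let $N=n+1$. Consider the cylinder $(\mathbb R/N\mathbb Z)\times[0,N]$. Close its ends with two disks, one containing $s$ and the other containing $t$. For $i=1,\dots,n$, the obstacle $\Gamma_i$ is the union of a *row* and a *column*:
$$\Gamma_i=\Big(\big[-i,\;N-i-\tfrac12\big]\times\{i\}\Big)\;\cup\;\Big(\{-i\}\times[1,i]\Big).$$
The row runs around the cylinder at height $i$ and stops half a unit before closing up. The column hangs from the start of the row. Thus $\Gamma_i$ is a simple arc.

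**Lemma 6.1.** *No two of these obstacles separate $s$ from $t$, and every three do.*

*Proof.* Let $i<j$. The rows of $\Gamma_i$ and $\Gamma_j$ are disjoint, and so are their columns. The column of $\Gamma_i$ lies below the row of $\Gamma_j$. The column of $\Gamma_j$ meets the row of $\Gamma_i$ in the single point $(-j,i)$. So $\Gamma_i\cup\Gamma_j$ is a polygonal tree, and a tree does not separate the sphere.

Now let $i<j<k$. Start at $(-j,j)$ and follow

- the row of $\Gamma_j$ to $(N-k,\,j)$,
- the column of $\Gamma_k$ down to $(N-k,\,i)$,
- the row of $\Gamma_i$ to $(N-j,\,i)$, and
- the column of $\Gamma_j$ up to $(N-j,\,j)$, which is the starting point.

This is a simple closed curve that goes once around the cylinder, so it separates $s$ from $t$. ∎

*Proof of Theorem 1.2.* By Lemma 6.1, a path can avoid two obstacles but not three. Hence $\mathrm{OPT}=n-2$. Every separator has at least three colors, so $\tau\le n/3$. Giving each triple the value $1/\binom{n-1}{2}$ attains $n/3$. ∎

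With unit capacities and $\kappa=3$, the same example shows that the constant in Corollary 4.3 is optimal.

### 6.2 Steiner Trees

In MIN-COLOR STEINER TREE we must connect a given set of terminals using the fewest colors. A separator is now a set of colors whose vertices separate some two terminals, and $\tau$ is defined as before.

*Proof of Theorem 1.4.* Walczak [W15] proved that for every $\varepsilon>0$ there is a family of segments in the plane, say $n$ of them, whose intersection graph is triangle-free and has no independent set larger than $\varepsilon n$. Use these segments as obstacles, and place a terminal in every face of their arrangement. A subfamily is then a separator exactly when its union disconnects the plane.

No three segments have a common point. By the nerve theorem, the union of a subfamily is homotopy equivalent to its intersection graph. By Alexander duality, the union disconnects the plane exactly when this graph contains a cycle.

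Every separator therefore has at least four segments, and $\tau\le n/4$. The segments avoided by a Steiner tree induce a forest in the intersection graph. A forest is bipartite, so there are at most $2\varepsilon n$ such segments. Hence $\mathrm{OPT}\ge(1-2\varepsilon)n\ge(4-8\varepsilon)\tau$. ∎

## 7 Conclusion

For connected obstacles in the plane, the cheapest path costs at most three times the largest fractional packing of barriers, and no smaller constant works. The upper bound needs only circulations and the splitting of closed walks, and it holds with weights and one-way passages.

Three questions remain about the min-max relation. Is the constant for Steiner trees and forests exactly 4? Does a linear bound still hold when the fractional packing is replaced by pairwise disjoint barriers? And what is the constant for disks, to which our lower bound construction does not apply?
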